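# A short proof of the implicit function theorem for left-right equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kerner's $\mathcal A$-implicit function theorem turns an inclusion in the tangent space of a map germ into an inclusion in its left-right orbit. It covers formal, analytic and Nash germs in any characteristic. We give a short proof from the preparation theorem, the ordinary implicit function theorem and an elementary lemma on affine transformations. The proof removes the assumptions on the critical locus and gives exact equivalence for singular analytic sources.

## 1. The theorem

Let $k$ be a local ring with maximal ideal $\mathfrak m_k$ and residue field $\kappa$. Throughout, $k\{x\}$ denotes one of the following:

- formal power series, with $k$ complete and Noetherian;
- convergent power series, with $k$ a complete valued field, an analytic algebra over one, or another normed base admitted in [K1, §2];
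- algebraic (Nash) power series, with $k$ excellent and Henselian.

We use only the standard properties of these rings listed in §2.

Let $R=k\{x_1,\dots,x_n\}/J$ and $S=k\{y_1,\dots,y_p\}$, with maximal ideals $\mathfrak m$ and $\mathfrak n$. A map germ is an element $f\in\mathfrak mR^p$. Its orbit $\mathcal Af$ consists of the germs $\Psi(\Phi f)$, where $\Phi\in\operatorname{Aut}_kR$ acts componentwise and $\Psi$ is an invertible change of the coordinates $y$.

Fix $f$ and an ideal $\mathfrak a\subseteq\mathfrak m$. Put
$$M=\mathfrak a^2R^p,\qquad \Theta=\mathfrak a\mathfrak m\operatorname{Der}_kR,\qquad L=(y)^2S^p,\qquad \mathfrak q=\mathfrak m_kR+(f)+\mathfrak a^2,$$
and write $\Theta f=\{\xi f:\xi\in\Theta\}$ and $L(f)=\{\eta(f):\eta\in L\}$.

Vector fields on a singular germ need not integrate in positive characteristic, so an integrability condition is required there.

> **(I)** For any $\xi_1,\dots,\xi_r\in\Theta$ there is a formal series $\rho(u)=\sum_{|\nu|\ge2}\rho_\nu u^\nu$, with $\rho_\nu\in\mathfrak a^2R^n$ tending $\mathfrak m$-adically to $0$, such that $x+\sum u_i\,\xi_ix+\rho(u)$ satisfies the equations $J$.

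Condition (I) is automatic if $J=0$ or $\mathbb Q\subseteq k$ (§4).

**Theorem.** *Suppose that*
$$M\subseteq\Theta f+L(f).\tag{$*$}$$
*If $J\ne0$ and $\mathbb Q\not\subseteq k$, assume also* (I). *Then:*

**(a)** $f+\mathfrak qM+L(f)\subseteq\mathcal Af$.

**(b)** *If $\kappa$ has characteristic zero or is separably closed, then $f+M+L(f)\subseteq\mathcal Af$.*

Condition (I) is Kerner's hypothesis $jet_0$ in the form in which Step 5 of his proof uses it. There the remainder has order at least two in the parameters, and it must lie in $\mathfrak a^2$ for $(*)$ to apply to it. Similarly, $jet_0$ in [K2, §2.1] asks for a remainder quadratic in the vector field. The wording printed in [K1, §2.5] bounds the remainder differently, and with that wording the theorem is false. The appendix gives a counterexample.

### Previous results

Over $\mathbb R$ and $\mathbb C$, determinacy theorems of this kind go back to Mather [M], Gaffney [G] and Bruce–du Plessis–Wall [BPW]. The general theorem is the main result of Kerner [K1, Theorem 7.4], and his is the only proof I know. The later papers [K3, K4] treat the related questions of approximation and change of base field.

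Kerner expands the unknown coordinate change in a filtered system of generators, using Cayley–Hamilton and Weierstrass division. For (b) he constructs an arc of solutions and specializes it at infinitely many points. He then applies the Kostant–Rosenlicht theorem and, in characteristic zero, a Galois cohomology lemma of Borovoi. Singular sources need a second pass through the argument and, in the Nash case, left-right Artin approximation [K3].

### What is new

The proof below needs no explicit expansion, arcs, Kostant–Rosenlicht theorem, Galois cohomology or left-right approximation. It uses no lemma of [K1], and it treats smooth and singular sources together. It also strengthens the statement in three ways.

1. In [K1], $\mathfrak a$ must contain $\mathfrak m$ times the ideal of the critical locus, and that locus must be a point or have no component inside $V(\mathfrak a)$. Both assumptions are dropped.
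2. For analytic $R$ with $J\neq0$, [K1] reaches only the $\mathfrak m$-adic closure of the orbit. We reach the orbit itself.
3. In (b), "separably closed" replaces "algebraically closed".

Several ideas are borrowed. Solving over the target first, and finishing with a source change, follows [K1]. That source change is Tougeron's argument [T]. The role of unipotence comes from [BPW]. Lemma 3 uses the familiar trick that two dense open sets meet, together with Richardson extrapolation.

## 2. Standard facts and three lemmas

An *algebra* is a nonzero quotient $A$ of some $k\{z\}$, and $A\{u\}$ is the corresponding quotient of $k\{z,u\}$. Algebras are Noetherian local rings. Their *morphisms*, the local $k$-homomorphisms, act by substitution. We use the following classical theorems, which are also among the standing tools of [K1, §2.3]; see [R] for a survey.

- **Preparation.** Let $A\to B$ be a morphism and $P$ a finite $B$-module. Elements that span $P/\mathfrak m_AP$ over $\kappa$, finite in number, generate $P$ over $A$.
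- **Implicit functions.** If $e_1,\dots,e_r\in(\mathfrak m_A+(u)^2)A\{u_1,\dots,u_r\}$, then the system $u_i=e_i(u)$ has a solution in $\mathfrak m_A$.
- **Ordinary Artin approximation** (used only when $J\ne0$). Let $I\subseteq\mathfrak m_A$ be an ideal and $z_0\in\mathfrak m_AA^n$. If a system of equations from $A\{z_1,\dots,z_n\}$ has a solution in $z_0+I\hat A^n$, it has one in $z_0+IA^n$. This is the usual statement, with the coefficients of generators of $I$ as unknowns.

An endomorphism $\Phi$ of $R$ congruent to the identity modulo $\mathfrak a\mathfrak m$ is surjective by preparation, hence invertible. Both $\Phi$ and $\Phi^{-1}$ preserve $\mathfrak a$ and act trivially on each $\mathfrak m^jM/\mathfrak m^{j+1}M$. Likewise $\Psi=y+\eta$ is invertible for $\eta\in L$, and $\Psi^{\pm1}$ preserve congruences of germs modulo any ideal of $R$. All coordinate changes in the proof are of these two kinds.

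**Lemma 1 (flows).** *Assume* (I). *Let $\mathfrak b$ be an ideal of $R$, possibly $R$ itself, and let $\xi_1,\dots,\xi_r\in\mathfrak b\Theta$.*

(i) *There is a morphism $\Phi:R\to R\{u\}$ such that, for all $h\in R$,*
$$\Phi h\equiv h+\sum u_i\,\xi_ih\pmod{(u)^2\mathfrak b^2\mathfrak a^2}.$$

(ii) *Given $N$, there are automorphisms $\Phi_c$ of $R$, for $c\in k^r$, and polynomials $Q_h\in(u)^2\mathfrak a^2R[u]$, for $h\in R$, such that*
$$\Phi_ch\equiv h+\sum c_i\,\xi_ih+Q_h(c)\pmod{\mathfrak m^N\mathfrak a^2}.$$

For $J=0$, both parts are Taylor's formula for the substitution $x\mapsto x+\sum u_i\,\xi_ix$. The case $J\ne0$ is proved in §4. Substituting elements of $\mathfrak m$ for $u$ in (i) gives an automorphism of $R$.

For a submodule $P\subseteq R^p$, write $P\{u\}=P\cdot R\{u\}\subseteq R\{u\}^p$.

**Lemma 2 (implicit functions in a module).** *Let $A\to R$ be a morphism and let $P'\subseteq P\subseteq R^p$ be $R$-submodules. Suppose that $w_1,\dots,w_r\in P$ span $P/(P'+\mathfrak m_AP)$ over $\kappa$. Let $E\in R\{u\}^p$ satisfy*
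$$E\equiv\sum u_iw_i\pmod{(\mathfrak m_A+(u)^2)P\{u\}+P'\{u\}}.$$
*Then $E(s)\in P'$ for some $s_1,\dots,s_r$ in the image of $\mathfrak m_A$.*

*Proof.* By preparation for $A\{u\}\to R\{u\}$, the $w_i$ generate $P\{u\}/P'\{u\}$ over $A\{u\}$. In this quotient we can therefore write $E=\sum(u_i-e_i)w_i$ with $e_i\in(\mathfrak m_A+(u)^2)A\{u\}$. Solve $u_i=e_i(u)$ in $\mathfrak m_A$ and substitute. ∎

**Lemma 3 (transitivity).** *Let $\kappa$ be separably closed or of characteristic zero. Let $V=V_0\supseteq\dots\supseteq V_N=0$ be finite-dimensional $\kappa$-spaces. Let $\Gamma$ be a group of affine transformations of $V$ such that*
$$\gamma(v+w)\equiv\gamma(v)+w\pmod{V_{j+1}}\qquad(\gamma\in\Gamma,\ v\in V,\ w\in V_j).\tag{1}$$
*Suppose that $\Gamma$ contains a family $\gamma_c$, polynomial in $c\in\kappa^r$, such that $\gamma_0=1$ and $F(c)=\gamma_c(0)$ has surjective differential at $0$. Then $\Gamma$ is transitive on $V$.*

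*Proof.* It suffices to move a given $w\in V_j$ into $V_{j+1}$.

*Suppose that $\kappa$ is separably closed.* The smooth locus of $F$ contains $0$, so its image is a nonempty Zariski open set $U$. Nonempty smooth $\kappa$-varieties have $\kappa$-points, so every $\kappa$-point of $U$ is a value of $F$. Since $U$ meets $U+w$, we have $F(c')=F(c)+w$ for some $c,c'\in\kappa^r$. By (1), $\gamma_{c'}^{-1}\gamma_c(w)\in V_{j+1}$.

*Suppose that $\kappa$ has characteristic zero.* Call a polynomial family $\beta_t\in\Gamma$, $t\in\kappa$, a *path* if $\beta_0=1$ and $\beta_t(0)=tw+O(t^2)$. We construct, for $i=0,\dots,j+1$, a path with $\beta_t(0)\equiv tw\pmod{V_i}$. The last one satisfies $\beta_{-1}(w)\in V_{j+1}$, by (1).

For $i=0$ take $\beta_t=\gamma_{tc}$ with $dF_0(c)=w$. Suppose that $\beta$ is given for some $i\le j$. Then $\beta_t$ lies in the subgroup $\{\gamma:\gamma(0)\in V_i\}$. By (1), the map $\gamma\mapsto\gamma(0)\bmod V_{i+1}$ is a homomorphism on this subgroup.

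Let $D\ge1$ bound the degree of $\beta_t(0)$ in $t$. By Vandermonde's determinant there are integers $n_1,\dots,n_D$ with $e:=\sum_l n_l\,l\ne0$ and $\sum_l n_l\,l^d=0$ for $2\le d\le D$. Put
$$\tilde\beta_t=\prod_{l=1}^D(\beta_{lt/e})^{n_l}.$$
This family is polynomial, because inversion of unipotent matrices is polynomial. By the product rule it has the same derivative at $t=0$ as $\beta$, so it is a path. Finally,
$$\tilde\beta_t(0)\equiv\sum_l n_l\,\beta_{lt/e}(0)=tw\pmod{V_{i+1}}.\qquad∎$$

## 3. Proof of the theorem

We may ignore the summand $L(f)$ in both conclusions. Indeed, if $\eta\in L$ and $g\in IR^p$ for an ideal $I$, then $(y+\eta)^{-1}$ carries $f+\eta(f)+g$ into $f+IR^p$.

Regard $R$ as an $S$-algebra through $f$, so that $\mathfrak q=\mathfrak nR+\mathfrak a^2$.

### Step 1. There is an $N$ with $f+\mathfrak m^NM\subseteq\mathcal Af$.

Let $\mathfrak c$ be the annihilator of the finite $R$-module $C=(M+\Theta f)/\Theta f$, and put $M'=\mathfrak m\mathfrak c^2M$.

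We first show that $f+M'\subseteq\mathcal Af$. Since $\mathfrak c^2M\subseteq\mathfrak c\Theta f$, the module $\mathfrak c^2M$ has generators $\zeta_if$ with $\zeta_i\in\mathfrak c\Theta$. Take $\Phi$ from Lemma 1(i) for these fields, with $\mathfrak b=\mathfrak c$. For $g\in M'$,
$$\Phi f-f-g\equiv\sum u_i\,\zeta_if\pmod{(\mathfrak m+(u)^2)\,\mathfrak c^2M\{u\}}.$$
Lemma 2, with $A=R$, $P=\mathfrak c^2M$ and $P'=0$, gives a value of $u$ for which $\Phi f=f+g$.

By $(*)$, $C$ is an $S$-submodule of a quotient of $L$, so it is finite over $S$. The ring $R/\mathfrak c$ embeds in a finite power of $C$, so it too is finite over $S$. Hence $\mathfrak nR+\mathfrak c$ contains a power of $\mathfrak m$, and we can fix $N\geq 1$ with
$$\mathfrak m^NM\subseteq\mathfrak nM+M'.\tag{2}$$
Choose $w_1,\dots,w_r\in M$ that generate $M/\mathfrak m^NM$ over $k$. By $(*)$, write
$$w_i=\xi_if+\eta_i(f),\qquad \xi_i\in\Theta,\quad\eta_i\in L.\tag{3}$$

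Now let $g\in\mathfrak m^NM$, and take $\Phi$ from Lemma 1(i) for the $\xi_i$, with $\mathfrak b=R$. Then
$$E:=\Phi(f+g)-f+\sum u_i\eta_i(f)\ \equiv\ \sum u_iw_i+g+\sum u_i\,\xi_ig\pmod{(u)^2M\{u\}}.$$
Each $\xi_i$ preserves $\mathfrak a$ and $\mathfrak m$, so $\xi_ig\in\mathfrak m^NM$. By (2), Lemma 2 applies with $A=S$, $P=M$ and $P'=M'$. It gives $s_i\in\mathfrak n$ such that, at $u=s(f)$,
$$\Phi(f+g)\equiv\Psi(f)\pmod{M'},\qquad\text{where }\Psi=y-\sum s_i\eta_i.$$
Thus $\Psi^{-1}(\Phi(f+g))\in f+M'\subseteq\mathcal Af$.

### Step 2. With $K=(\mathfrak q+\mathfrak m^N)M$, we have $f+K\subseteq\mathcal Af$.

Elements of $L$ vanish to second order, so
$$\eta(f+g)\equiv\eta(f)\pmod{\mathfrak q^{j+1}M}\qquad(\eta\in L,\ g\in\mathfrak q^jM,\ j\ge0).\tag{4}$$
Since $\mathfrak a^2L(f)\subseteq\mathfrak nM$, condition $(*)$ gives $\mathfrak qM\subseteq\mathfrak q\Theta f+\mathfrak nM$. Induction on $j$, followed by one more use of $(*)$, gives
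$$\mathfrak q^jM\subseteq\mathfrak q^j\Theta f+\mathfrak n^jM\subseteq\mathfrak q^j\Theta f+L(f).$$

Let $j\ge1$ and $g\in\mathfrak q^jM$. Write $g=\xi f+\eta(f)$, where $\eta\in L$ and $\xi=\sum b_i\theta_i$ with $b_i\in\mathfrak q^j$, $\theta_i\in\Theta$. Lemma 1(i) for the $\theta_i$, at $u=b$, gives an automorphism $\Phi$ congruent to the identity modulo $\mathfrak q$. For $\Psi=y-\eta$, that lemma and (4) give
$$\Psi(f+g)\equiv f+\xi f\equiv\Phi f\pmod{\mathfrak q^{j+1}M}.$$
As $\Phi^{-1}$ preserves $\mathfrak q$ and $\mathfrak a$, we get $\Phi^{-1}(\Psi(f+g))\in f+\mathfrak q^{j+1}M$.

Finitely many such moves carry any element of $f+\mathfrak qM$ into $f+\mathfrak q^NM\subseteq f+\mathfrak m^NM$. These moves preserve congruence modulo $\mathfrak m^NM$. So every element of $f+K$ can be moved into $f+\mathfrak m^NM$, and Step 1 applies. This proves (a).

### Step 3. Proof of (b).

The quotient $V=M/K$ is a finite-dimensional $\kappa$-space spanned by the $w_i$. Filter it by the images $V_j$ of $\mathfrak m^jM$.

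For $c\in k^r$, take $\Phi_c$ from Lemma 1(ii) for the fields $\xi_i$ in (3). Put
$$\Psi_c=y-\sum c_i\eta_i,\qquad T_c(h)=\Psi_c^{-1}(\Phi_ch).$$
By (3), $\Phi_cf\equiv\Psi_c(f)\pmod M$. Hence $T_c$ permutes $f+M$. It also follows that $\Phi_c$ preserves $\mathfrak q$, and therefore $K$.

For $g\in M$, write $T_c(f+g)=f+g'$. Expanding $\Psi_c(f+g')=\Phi_c(f+g)$ with (3) and (4) gives
$$g'\equiv\Phi_cg+\sum c_iw_i+Q_f(c)\pmod K.\tag{5}$$
So $T_c$ induces an affine map $\gamma_c$ of $V$. Its linear part is induced by $\Phi_c$ and acts trivially on each $V_j/V_{j+1}$.

By Lemma 1(ii), for fixed $g$ the right side of (5) is congruent modulo $K$ to a polynomial in $c$ with coefficients in $M$. Since $\mathfrak m_kM\subseteq K$, the map $\gamma_c$ depends only on the residue $\bar c\in\kappa^r$, and does so polynomially. Moreover $\gamma_0=1$ and $\gamma_c(0)=\sum\bar c_iw_i+O(\bar c^{\,2})$.

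By Lemma 3, the group generated by the $\gamma_c$ is transitive on $V$. So a product of the $T_c^{\pm1}$ carries any given element of $f+M$ into $f+K$. Step 2 finishes the proof. ∎

## 4. Flows on singular germs

**When (I) is automatic.** For $J=0$ take $\rho=0$.

More generally, (I) holds if every $\theta\in\mathfrak m\operatorname{Der}_kR$ is integrable in the sense of Hasse–Schmidt. This means that there is a $k$-homomorphism $R\to R[[v]]$ of the form $\mathrm{id}+v\theta+O(v^2)$. If $\mathbb Q\subseteq k$, then $e^{v\theta}$ is such a homomorphism.

To deduce (I), write $\xi_i=\sum_j\alpha_{ij}\theta_j$ with $\alpha_{ij}\in\mathfrak a$ and $\theta_j\in\mathfrak m\operatorname{Der}_kR$. Compose the homomorphisms for the $\theta_j$, in independent variables $v_j$. The image of $x$ is a solution $x+\sum v_j\,\theta_jx+O(v^2)$ of the equations $J$. Substitute $v_j=\sum_i\alpha_{ij}u_i$. The coefficients of degree $d$ in $u$ then lie in $\mathfrak a^d$, which gives (I).

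**Proof of Lemma 1.** (i) Write $\xi_i=\sum_jb_{ij}\theta_j$ with $b_{ij}\in\mathfrak b$ and $\theta_j\in\Theta$. Apply (I) to the $\theta_j$, with parameters $v_j$, and substitute $v_j=\sum_ib_{ij}u_i$. This gives a formal solution of the equations $J$ congruent to $x+\sum u_i\,\xi_ix$ modulo $(u)^2\mathfrak b^2\mathfrak a^2$. By Artin approximation there is such a solution in $R\{u\}$. Take it as $\Phi x$. Taylor's formula gives the congruence for every $h$.

(ii) Apply (I) to the $\xi_i$. By Artin–Rees, all but finitely many $\rho_\nu$ lie in $\mathfrak m^N\mathfrak a^2R^n$. Let $\varepsilon(u)$ be the polynomial obtained from $\sum u_i\,\xi_ix+\rho(u)$ by deleting those terms of $\rho$.

Since $\rho_\nu\to0$, we may set $u=c$ in (I). This gives a solution of the equations $J$ in $\hat R$, congruent to $x+\varepsilon(c)$ modulo $\mathfrak m^N\mathfrak a^2$. By Artin approximation there is such a solution in $R$. Take it as $\Phi_cx$.

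The entries of $\varepsilon(u)$ lie in $(u)\mathfrak a\mathfrak mR[u]$. So the Taylor expansion of $h(x+\varepsilon(u))$, up to order $N+1$ in $\varepsilon$, has the form $h+\sum u_i\,\xi_ih+Q_h(u)$ with $Q_h\in(u)^2\mathfrak a^2R[u]$. At $u=c$ its remainder lies in $\mathfrak m^N\mathfrak a^2$. ∎

## Appendix. The printed wording of $jet_0$

This appendix is not used in the proof. The condition printed in [K1, §2.5] is the following:

> If $\xi(\mathfrak m)\subseteq\mathfrak b^2\mathfrak m^j$ for an ideal $\mathfrak b\subseteq\mathfrak m$ and some $j\geq0$, then there is an automorphism $\Phi$ with $\Phi x-x-\xi x\in\mathfrak b^3\mathfrak m^j$. The remainder for $c_1\xi_1+c_2\xi_2$ is a power series in $c_1,c_2$.

Read these power series as identities in indeterminates, with remainder of order at least two, as in Step 5 of [K1]. If all derivations of $R$ preserve $\mathfrak m$, the condition then makes $\mathfrak m\operatorname{Der}_kR$ integrable, so it implies (I) by §4. In general it does not imply (I), and it is too weak for the theorem.

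**Proposition.** *With the printed wording of $jet_0$, part* (b) *fails, even under all the other assumptions of* [K1].

*Proof.* Let $\kappa$ be algebraically closed of characteristic $3$. Put
$$k_0=\kappa[\alpha,\beta,\delta]/(\beta^3,\ \delta^3,\ \alpha^2-\beta^2\delta^2),\qquad R=k_0[z,w]/(z^6,w^3).$$
Let $\pi=z^3-\alpha^2w$ and $k=k_0[\pi]\subseteq R$. Then $k$ is Artinian local, and $R$ is a quotient of $k[[z,w]]$.

We have $\alpha^4=0$, and the annihilator of $\alpha^2$ in $R$ is $(\beta,\delta)$. So the $k$-derivations of $R$ are the fields $q\partial_z+r\partial_w$ with $r\in(\beta,\delta)$. Cubing kills the ideal $I=(\beta,\delta,z^2,w)$, and $R/I=\kappa[\alpha,z]/(\alpha^2,z^2)$.

*The printed condition holds.* Let $\xi=q\partial_z+r\partial_w$ be a $k$-derivation with $\xi(\mathfrak m)\subseteq\mathfrak b^2\mathfrak m^j$. Then $q\equiv c\alpha z\pmod I$ for some $c\in\kappa$. The substitution
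$$z\mapsto z+q,\qquad w\mapsto w+r+c^3\alpha z^3$$
respects $z^6=w^3=0$ and fixes $\pi$. It is therefore a $k$-automorphism, and it depends polynomially on $\xi$.

If $c=0$, the remainder vanishes. If $c\ne0$, then $j=0$, and $\mathfrak b$ contains an element $\lambda\equiv z\pmod{I+(\alpha)}$. Then $\alpha z^3=\alpha\lambda^3\in\mathfrak b^3$, as required.

*The other assumptions hold.* Take $p=1$ and $f=(1+z)w$. The ideal of the critical locus is $\mathfrak j=(\operatorname{Der}_kR)f=(\beta,\delta,w)$, and this locus is a point. Put $\mathfrak a=(\alpha)+\mathfrak m\mathfrak j$. Since $\alpha^2=(\beta\delta)^2$, we have $\mathfrak a^2\subseteq\mathfrak a\mathfrak m\mathfrak j=\Theta f$.

*The conclusion fails.* The germ $h=(1+z+\alpha z)w$ lies in $f+\mathfrak a^2$. Suppose that $\Phi f=\Psi(h)$. Write $z'=\Phi z$ and $w'=\Phi w$, with
$$z'\equiv c_1\alpha+c_2z+c_3\alpha z\pmod I,\qquad c_i\in\kappa.$$
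The equation $\Phi\pi=\pi$ gives $c_2=1$. It then gives
$$w'=w+\alpha(c_1^3+c_3^3z^3)\quad\text{in}\quad \bar R=R/(\beta,\delta)=\kappa[\alpha,z,w]/(\alpha^2,z^6,w^3).$$
The image of $k$ in $\bar R$ is $\kappa[\alpha,z^3]$. So in $\bar R$ we have
$$(1+z')w'=\psi_0+\psi_1h+\psi_2h^2,\qquad\psi_i\in\kappa[\alpha,z^3].$$

Set $w=0$. The coefficient of $\alpha z$ gives $c_1=0$, and then the coefficient of $\alpha z^4$ gives $c_3=0$. Now compare the coefficients of $w$ modulo $z^2$. We get $1+z=\psi_1(1+z+\alpha z)$ with $\psi_1\in\kappa[\alpha]$. This forces $\psi_1=1$ and $\alpha z=0$ in $R/I$, a contradiction. ∎

## References

[BPW] J. W. Bruce, A. A. du Plessis, C. T. C. Wall, *Determinacy and unipotency*, Invent. Math. 88 (1987), 521–554.

[G] T. Gaffney, *A note on the order of determination of a finitely determined germ*, Invent. Math. 52 (1979), 127–130.

[K1] D. Kerner, *Orbits of the left-right equivalence of maps in arbitrary characteristic*, arXiv:2111.02715.

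[K2] D. Kerner, *Unfoldings of maps, the first results on stable maps, and results of Mather–Yau/Gaffney–Hauser type in arbitrary characteristic*, arXiv:2209.05071.

[K3] D. Kerner, *Results on left-right Artin approximation for algebraic morphisms and for analytic morphisms of weakly-finite singularity type*, arXiv:2310.01521.

[K4] D. Kerner, *Equivalence of germs (of mappings and sets) over $\Bbbk$ vs that over $\mathbb K$*, arXiv:2504.10922.

[M] J. N. Mather, *Stability of $C^\infty$ mappings, III: Finitely determined map-germs*, Publ. Math. IHÉS 35 (1968).

[R] G. Rond, *Artin approximation*, J. Singul. 17 (2018), 108–192.

[T] J.-C. Tougeron, *Une généralisation du théorème des fonctions implicites*, C. R. Acad. Sci. Paris Sér. A–B 262 (1966), A487–A489.
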